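# A necessary and sufficient condition for smooth symmetrizers of viscous boundary value problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine exactly when the low-frequency problem for a noncharacteristic viscous boundary layer admits K-families of smooth symmetrizers. The criterion assumes neither symmetry nor regularity of the characteristic roots. It extends the sufficient conditions of Guès, Métivier, Williams and Zumbrun, in particular to glancing roots that are not smoothly diagonalizable. For symmetric systems it is equivalent to continuity of the stable subspace at nonglancing roots, but not at glancing ones. We also exhibit a symmetric system that satisfies the uniform Evans condition for frozen coefficients and has, for variable coefficients, solutions growing like $\exp(c\varepsilon^{-1/3}t)$.

## 1. Introduction

When boundary conditions are not dissipative, the energy estimates that justify a small viscosity limit are obtained from symmetrizers. For a system

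$$\partial_tu+\sum_{j=1}^d A_j\partial_ju-\varepsilon\sum_{j,k=1}^d\partial_j(B_{jk}\partial_ku)=0,\qquad x_d>0,\tag{1.1}$$

the delicate range is that of low frequencies. There the linearized problem reduces to an ordinary differential system $\partial_z-H(p,\zeta,\rho)$, where $p$ denotes parameters, $\zeta$ the direction of the frequency and $\rho$ its size. A *K-family* is a family of smooth symmetrizers of $H$ which contains a member adapted to each boundary condition satisfying the uniform Evans condition. Smoothness is what allows the passage to variable coefficients.

The construction goes back to Kreiss [Kr] for strictly hyperbolic systems. It was extended to viscous systems of constant multiplicity in [MZ1], and to inviscid systems of variable multiplicity in [MZ2]. The latter paper also describes, at certain nonglancing crossings, the boundary conditions that admit a smooth symmetrizer. The main theorem of Guès, Métivier, Williams and Zumbrun [G, Theorem 3.7] gives K-families in the viscous case when each real characteristic root is of one of two kinds:

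- geometrically regular, with a positivity and a decoupling condition on the viscosity (their condition (BS));
- totally nonglancing, the system being symmetric.

Conversely, a K-family forces the stable subspace $\mathbb E^-$ of $H$ to have a limit [MZ3], and viscous coupling of nonglancing modes can destroy this limit [G, Proposition 6.5].

For constant coefficients, symmetry and the uniform Evans condition already give the maximal estimates [G2], by an argument which does not extend to variable coefficients. For inviscid problems, Métivier [Me2] proved well-posedness for a class much wider than that of constant multiplicity, and showed that symmetry alone does not suffice.

Our main result closes the gap between the sufficient and the necessary conditions for K-families. Precise statements are in Section 2.

**Theorem 1.1.** *K-families exist near a given frequency if and only if every real characteristic root above that frequency satisfies condition* (K) *of Definition 2.3.*

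Along the normal frequency variable, the eigenvalues through a root split into branches which are incoming, outgoing or turning. Condition (K) asks for a smooth symmetrizer of the interior symbol, and for two smooth matrices commuting with that symbol. One separates incoming from outgoing branches, and the other distinguishes the two directions of turning. For symmetric systems we deduce the following.

**Theorem 1.2.** *Suppose that (1.1) is symmetric dissipative.*

*i) A root satisfies* (K) *if it does not carry both incoming and outgoing branches, and all its turning branches turn in the same direction. Nothing is required of the eigenvalues in the other variables.*

*ii) If all roots above a frequency are nonglancing, K-families exist there if and only if $\mathbb E^-$ has a limit there.*

**Example 1.3.** Take $d=2$, any symmetric positive viscosity, and

$$A(p,\xi)=\begin{pmatrix}\xi_1&\xi_2&p\xi_1\\ \xi_2&-\xi_1&0\\ p\xi_1&0&\xi_1+\xi_2\end{pmatrix}.$$

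At $p=0$ the eigenvalues are $\pm|\xi|$ and $\xi_1+\xi_2$. The double roots on $\xi_1=0$ are totally incoming. Those on $\xi_2=0$ carry one incoming and one turning branch. Hence K-families exist at all frequencies.

The roots on $\xi_2=0$ are glancing, and they have no continuous eigenbasis. Indeed, near $\xi=(1,0)$ the eigenvectors tend to $e_1,e_3$ along $p=0$, and are $e_1\pm e_3$ along $\xi_2=0$. So [G, Theorem 3.7] does not apply.

One would like two simpler statements: that continuity of $\mathbb E^-$ is always sufficient, and that for symmetric systems the uniform Evans condition implies stability even without K-families. Both are false.

**Counterexample 1.4.** There is a symmetric, smoothly diagonalizable $4\times4$ system and a frequency at which $\mathbb E^-$ has a limit but no K-family exists (Section 6.3).

For the second statement, consider on $\{x>0\}$ the problem

$$\begin{cases}(\partial_t+p\,\partial_y)u+\partial_xu=\varepsilon\Delta u,\\ (\partial_t+p\,\partial_y)v-\partial_xv=\varepsilon\Delta v+\varepsilon k\,\partial_y^2u,\\ u=v,\quad \partial_xv=0\quad\text{on }x=0.\end{cases}\tag{1.2}$$

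**Theorem 1.5.** *There is $k>0$ with the following properties.*

*i) For constant $p\in[-1,1]$, (1.2) is symmetric dissipative, its roots are geometrically regular and nonglancing, and the uniform Evans condition holds at all frequencies, uniformly in $p$.*

*ii) For $p=\sin x$ and small $\varepsilon$, (1.2) has nonzero solutions $e^{\sigma t+i\eta y}\phi(x)$ with $\phi\in H^2(\mathbb R_+)$, $\eta\in\mathbb R$ and $\operatorname{Re}\sigma\ge c\,\varepsilon^{-1/3}$.*

The inviscid limit of (1.2), with boundary condition $u=v$, is strictly dissipative for the symmetrizer $\operatorname{diag}(1,2)$. The instability is therefore viscous, unlike that of [Me2]. Unlike that of [G, Section 6.3], it is invisible to the Evans function.

**Remark 1.6.** Slow MHD shocks violate the decoupling condition of [G]. Theorem 1.5 shows that their stability cannot follow from a general theorem based only on symmetry, regularity of the crossing and the frozen Evans condition. We do not decide whether these particular shocks are stable.

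Several ingredients are borrowed. The induction in Section 5.2 is Kreiss's, and the residue formula in Section 3 is a matrix form of the Bézout forms used by Sakamoto [Sa]. Lemma 4.1 is akin to the comparison of microlocal and full symmetrizers in [Me1]. Almost analytic extensions are used in the spirit of [Ni]. Lemma 5.2 is a form of the Kalman–Yakubovich–Popov lemma, proved by duality as in [Ra]. In the inviscid case, the use of smooth block decompositions is close to [MZ2, Me2].

## 2. Low frequency analysis: the main results

### 2.1. Symmetrizers

We work under the standing assumptions of [G, Section 2.1], with the coefficient of $\partial_t$ normalized to the identity. Put $A(p,\xi)=\sum\xi_jA_j(p)$ and $B(p,\xi)=\sum\xi_j\xi_kB_{jk}(p)$. Write $\xi=(\eta,\xi_d)$, $\zeta=(\tau,\eta,\gamma)$ and $q=(p,\zeta,\rho)$. Our $H$ is the matrix $\check H$ of [G]. We use only the following facts [G, Lemmas 2.12 and 4.23].

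**(A1)** The $N\times N$ matrices $A_j,B_{jk}$ are real and $C^\infty$, $A_d$ is invertible, and $A(p,\xi)$ has real eigenvalues for real $\xi$.

**(A2)** $H$ is smooth and $H(p,\zeta,0)=-A_d^{-1}\big(\gamma+i\tau+i\sum_{j<d}\eta_jA_j\big)$. If $\gamma=\rho=0$ and $Hv=i\xi_dv$, then $(\partial_\rho H)v=-A_d^{-1}B(p,\xi)v$.

**(A3)** In the region $\gamma,\rho\ge0$, $\gamma+\rho>0$, $\rho$ small, $H$ has no imaginary eigenvalue. Its stable subspace $\mathbb E^-(q)$ has dimension $N_+$, the number of positive eigenvalues of $A_d$.

Limits of $\mathbb E^-$ are always taken in the region of (A3). Since $H(p,r\zeta,\rho)=rH(p,\zeta,r\rho)$, symmetrizers on the sphere $|\zeta|=1$ extend off it, and we treat $\zeta$ as a free variable. Fix $\underline q=(\underline p,\underline\zeta,0)$ with $|\underline\zeta|=1$ and $\underline\gamma\ge0$. We write $\operatorname{Re}M=\frac12(M+M^*)$.

**Definition 2.1.** A *Kreiss symmetrizer* is a smooth self-adjoint matrix $\Sigma$, defined near $\underline q$, such that $\operatorname{Re}\Sigma H\ge c(\gamma+\rho)$ for $\gamma,\rho\ge0$, with $c>0$.

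A *K-family* [G, Definitions 3.4 and 3.5] is a family of smooth self-adjoint matrices $\Sigma^\kappa$, each defined near $\underline q$, with two properties.

- $\operatorname{Re}\Sigma^\kappa H$ is a finite sum $\sum V_l^*\Theta_lV_l$ of products of smooth matrices, with $\sum V_l^*V_l>0$. Each $\Theta_l$ is either positive definite or of the form $\gamma\Theta_{l,1}+\rho\Theta_{l,2}$ with $\Theta_{l,1},\Theta_{l,2}$ positive definite.
- For a fixed splitting $\mathbb C^N=\underline{\mathbb E}^-\oplus\underline{\mathbb E}^+$ with $\dim\underline{\mathbb E}^-=N_+$, and some $m(\kappa)\to\infty$,
$$(\Sigma^\kappa(\underline q)h,h)\ge m(\kappa)|h^+|^2-|h^-|^2.\tag{2.1}$$

In particular, each $\Sigma^\kappa$ is a Kreiss symmetrizer.

### 2.2. Condition (K)

A *root above $\underline q$* is a point $(\underline p,\underline\tau,\underline\xi)$, with $\underline\xi=(\underline\eta,\underline\xi_d)$ real, such that $i\underline\xi_d$ is an eigenvalue of $H(\underline q)$. By (A1), this means that $\underline\gamma=0$ and that $-\underline\tau$ is an eigenvalue of $A(\underline p,\underline\xi)$.

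Fix a root. For $(p,\xi)$ near $(\underline p,\underline\xi)$, let $\Pi(p,\xi)$ be the spectral projector of $A$ for the eigenvalues near $-\underline\tau$, and let $\mathbb E(p,\xi)$ be its range. Put

$$\mathbb K=\mathbb E(\underline p,\underline\xi),\qquad B^\sharp=(\Pi B)(\underline p,\underline\xi)|_{\mathbb K}.$$

An *interior symmetrizer* is a smooth self-adjoint germ $S(p,\xi)$ with $S=S\Pi$ and $SA=A^*S$, which is positive definite on $\mathbb E$. It defines a scalar product $\langle v,v'\rangle=(Sv,v')$ on $\mathbb E$. Let $\mathcal C$ be the algebra of smooth germs $G(p,\xi)$ with $G=\Pi G\Pi$ and $GA=AG$. It is stable under $S$-adjoints.

**Lemma 2.2.** *Suppose that an interior symmetrizer exists. For fixed $(p,\eta)$, near any real $\xi_d$ close to $\underline\xi_d$, the restriction of $A$ to $\mathbb E$ equals $\sum\lambda_jP_j$, with eigenvalues $\lambda_j$ and eigenprojectors $P_j$ analytic in $\xi_d$.*

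*Proof.* We use one-parameter perturbation theory [Ka, Chapter II, §1]. The eigenvalues are real on the real axis, so their Puiseux series have no fractional powers. The eigenprojectors are then meromorphic. On the real axis they are $S$-orthogonal, hence bounded, and the nilpotent parts vanish. ∎

Apply this at $(\underline p,\underline\eta)$, with $s=\xi_d-\underline\xi_d$. The distinct eigenvalues $\lambda_j(s)$ are the *branches* of the root. None is constant, since $A_d$ is invertible. Thus

$$\ell_j(s):=\underline\tau+\lambda_j(s)=s^{\nu_j}b_j(s),\qquad \nu_j\ge1,\quad\beta_j:=b_j(0)\ne0.$$

A branch is *incoming* if $\nu_j$ is odd and $\beta_j>0$, *outgoing* if $\nu_j$ is odd and $\beta_j<0$, and *turning* if $\nu_j$ is even. The direction of a turning branch is the sign of $\beta_j$. The root is nonglancing when all $\nu_j=1$.

Let $\mathbb K_j$ be the range of $P_j(0)$, so that $\mathbb K=\bigoplus\mathbb K_j$. Let $\mathbb K_{\rm in}$ and $\mathbb K_{\rm out}$ be the sums over incoming and outgoing branches.

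Every $G\in\mathcal C$ commutes with $P_j(s)$ for small $s\neq0$, hence also for $s=0$. If $G(\underline p,\underline\xi)=0$, it follows that $G':=\partial_{\xi_d}G(\underline p,\underline\xi)$ preserves each $\mathbb K_j$.

**Definition 2.3.** The root satisfies condition (K) if the following hold.

**(K1)** There is an interior symmetrizer $S$ such that $\operatorname{Re}\langle B^\sharp v,v\rangle>0$ for $0\ne v\in\mathbb K$.

**(K2)** There is an $S$-orthogonal projector $P\in\mathcal C$ which, at $(\underline p,\underline\xi)$, vanishes on $\mathbb K_{\rm in}$, is the identity on $\mathbb K_{\rm out}$, and has a $B^\sharp$-invariant kernel in $\mathbb K$.

**(K3)** There is an $S$-self-adjoint $G\in\mathcal C$, vanishing at $(\underline p,\underline\xi)$, such that $\beta_jG'$ is positive definite on $\mathbb K_j$ for every turning branch $j$.

The proof below shows that, once (K1) holds, the validity of (K2) and (K3) does not depend on the choice of $S$ in (K1).

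Symmetric dissipative systems [G, Definition 2.5] satisfy (K1) with $S=S_0\Pi$, where $S_0$ is the Friedrichs symmetrizer. Indeed, $\operatorname{Re}S_0B$ is nonnegative with kernel $\ker B$. By the genuine coupling assumption of [G], this kernel contains no eigenvector of $A$.

### 2.3. Main results

**Theorem 2.4.** *The following are equivalent.*

*i) There is a K-family near $\underline q$.*

*ii) $\mathbb E^-(q)$ has a limit $\underline{\mathbb E}^-$ at $\underline q$, and for every $\Gamma$ with $\ker\Gamma\oplus\underline{\mathbb E}^-=\mathbb C^N$ there is a Kreiss symmetrizer $\Sigma$ with $\Sigma(\underline q)>0$ on $\ker\Gamma$.*

*iii) Every root above $\underline q$ satisfies* (K).

By [G, Theorem 3.9], condition (K) and the uniform Evans condition therefore imply the maximal low-frequency estimates. Deleting $\rho$ and $B^\sharp$ from the statements and proofs gives the inviscid version of the theorem.

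**Corollary 2.5.** *Let $S$ satisfy* (K1)*, and let $\mathbb E=\bigoplus\mathbb E_\alpha$ be a smooth, $S$-orthogonal, $A$-invariant splitting. Suppose that in each summand the $\beta_j$ of odd order have one sign, and the $\beta_j$ of even order have one sign. Write $\alpha\to\alpha'$ if the component of $B^\sharp$ from $\mathbb E_\alpha$ to $\mathbb E_{\alpha'}$ is nonzero. Then* (K) *holds if no chain of arrows leads from a summand with an incoming branch to a summand with an outgoing branch.*

*For a smoothly diagonalizable root whose eigenvalues are pairwise distinct as germs,* (K) *holds if and only if, in an eigenbasis, there is no such chain and $\operatorname{Re}DB^\sharp>0$ for some positive diagonal $D$.*

With one summand, this gives Theorem 1.2 i), and in particular the totally nonglancing case of [G]. With eigenlines as summands it contains (BS), which forbids arrows in both directions and groups the turning modes with the incoming ones.

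**Theorem 2.6.** *At a nonglancing root satisfying* (K1)*, the following are equivalent.*

*i) Condition* (K) *holds.*

*ii) The part of $\mathbb E^-(q)$ associated with eigenvalues near $i\underline\xi_d$ has a limit at $\underline q$.*

*iii) $B^\sharp\mathbb K_{\rm in}\subset\mathbb K_{\rm in}$, and for real $(p,\tau,\eta)$ near $(\underline p,\underline\tau,\underline\eta)$ all solutions $\xi_d$ near $\underline\xi_d$ of $\det(\tau+A(p,\eta,\xi_d))=0$ are real.*

Together with Theorem 2.4, this gives Theorem 1.2 ii).

## 3. The boundary form at a multiple root

Fix a root which has an interior symmetrizer. Put $\underline X=-iH(\underline q)-\underline\xi_d$, so that

$$L(s):=\underline\tau+A(\underline p,\underline\eta,\underline\xi_d+s)=A_d(s-\underline X).$$

Let $\mathbb F$ be the generalized kernel of $\underline X$. Let $\mathbb F^-(q)$ be the part of $\mathbb E^-(q)$ associated with eigenvalues near $i\underline\xi_d$. In residues at $s=0$, smooth functions are replaced by their Taylor series, and $s$ is treated as real in scalar products.

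If $u$ is a Laurent series such that $Lu$ has no pole, its polar part is $\sum_{a\ge1}s^{-a}\underline X^{a-1}h$ with $h=\operatorname{Res}u\in\mathbb F$. Every $h\in\mathbb F$ arises in this way. Choose smooth frames $e_j(s)$ of the ranges of the $P_j(s)$. Since $Le_j=\ell_je_j$, and $L$ is invertible on $\ker\Pi$, each $h\in\mathbb F$ is uniquely of the form

$$h=\operatorname{Res}u,\qquad u=\sum_j\sum_{a=1}^{\nu_j}s^{-a}e_j(s)h_{j,a}.\tag{3.1}$$

Put $\nu_j'=(\nu_j+1)/2$, $(\nu_j-1)/2$ or $\nu_j/2$ according as $j$ is incoming, outgoing or turning. Define

$$\underline{\mathbb F}^-=\{h\in\mathbb F: h_{j,a}=0\text{ for }a>\nu_j'\}.$$

This space does not depend on the frames.

**Lemma 3.1.** *As $\gamma\downarrow0$, $\mathbb F^-(\underline p,\underline\tau,\underline\eta,\gamma,0)\to\underline{\mathbb F}^-$.*

*Proof.* Take analytic frames. The relevant eigenvalues of $H$ are $i(\underline\xi_d+s)$ with $\ell_j(s)=i\gamma$, and the eigenvectors are $e_j(s)x$. For each $j$ this equation has $\nu_j$ simple small roots, exactly $\nu_j'$ of them with $\operatorname{Im}s>0$. Let $\pi_j$ be the monic polynomial with these $\nu'_j$ roots.

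Then $\mathbb F^-$ is spanned by the vectors $\oint s^l\pi_j(s)^{-1}e_j(s)x\,ds$, with $0\le l<\nu_j'$. As $\pi_j\to s^{\nu_j'}$, these vectors tend to a basis of $\underline{\mathbb F}^-$ when $x$ runs over a basis. ∎

For any interior symmetrizer $M$, define a form on $\mathbb F$ by

$$\Sigma_M(h,h')=-(\operatorname{Res}Mu,\,A_dh').\tag{3.2}$$

**Lemma 3.2.** *Let $\sum_nc_{j,n}s^n$ be the Taylor series of $b_j\,e_j^*Me_j$, with $c_{j,n}=0$ for $n<0$. Then*

$$\Sigma_M(h,h')=-\sum_j\sum_{a,b=1}^{\nu_j}\big(c_{j,a+b-\nu_j-1}h_{j,a},\,h'_{j,b}\big).\tag{3.3}$$

*Proof.* We have $Lu'=A_dh'+Lr$ with $r$ regular. Since $L^*Mu=MLu$ is regular,

$$(\operatorname{Res}Mu,A_dh')=\operatorname{Res}(Mu,Lu')=\operatorname{Res}(MLu,u').$$

Now insert (3.1), and use the $M$-orthogonality of distinct branches. ∎

## 4. Necessity of condition (K)

We first prove i) ⇒ ii) in Theorem 2.4, as in [MZ3]. Integration along a decaying solution of $u'=Hu$ shows that a Kreiss symmetrizer is nonpositive on $\mathbb E^-(q)$. By (2.1), every limit point of $\mathbb E^-(q)$ is contained in $\underline{\mathbb E}^-$, hence equal to it. Also, (2.1) makes $\Sigma^\kappa(\underline q)$ positive on any given complement of $\underline{\mathbb E}^-$ for large $\kappa$.

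### 4.1. From the boundary to the interior

**Lemma 4.1.** *Let $\Sigma$ be a Kreiss symmetrizer. At each root there is an interior symmetrizer $M$ satisfying* (K1) *such that $(\Sigma(\underline q)h,h')=\Sigma_M(h,h')$ on $\mathbb F$.*

*Proof.* **a)** Put $Q=\operatorname{Re}\Sigma H$ and $T(p,\tau,\eta)=-(A_d^*)^{-1}\Sigma|_{\gamma=\rho=0}$. Suppose that $A(p,\xi)v=-\tau v$, with $(p,\tau,\xi)$ real and near the root.

At $\gamma=\rho=0$ we have $Hv=i\xi_dv$, so $(Qv,v)=0$. Since $Q\ge0$, it follows that $Qv=0$, that is, $(H-i\xi_d)^*\Sigma v=0$. As $H-i\xi_d=-iA_d^{-1}(\tau+A)$, we get

$$A^*Tv=-\tau Tv.\tag{4.1}$$

For a derivative $\partial$ in any parameter, with $v$ fixed, $\partial(Qv,v)=\operatorname{Re}(\Sigma\,\partial H\,v,v)$ at this point. The $\tau$-derivative vanishes, because we are at a minimum. The $\gamma$- and $\rho$-derivatives are at least $c|v|^2$. By (A2), these three facts read

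$$(Tv,v)\in\mathbb R,\qquad (Tv,v)\ge c|v|^2,\qquad \operatorname{Re}(Bv,Tv)\ge c|v|^2.\tag{4.2}$$

By (4.1) and (4.2), a nonzero eigenvector cannot lie in the range of $\tau+A$. Hence $A$ is diagonalizable on $\mathbb E$.

**b)** Cut off $T$ in $\tau$ near $\underline\tau$, and let $\widehat T$ be its Fourier transform in $\tau$. Define

$$M(p,\xi)=\frac1{2\pi}\int\widehat T(p,\theta,\eta)\,e^{-i\theta A(p,\xi)}\,\Pi(p,\xi)\,d\theta.$$

The spectrum of $A$ is real. By triangularization and Duhamel's formula, $e^{-i\theta A}$ and its derivatives grow at most polynomially in $\theta$. Thus $M$ is smooth.

On the eigenvectors of step a), $Mv=T(p,\tau,\eta)v$. By (4.1), $M=\Pi^*M\Pi$ and distinct eigenspaces are $M$-orthogonal. By (4.2), $M$ is self-adjoint and positive on each eigenspace. So $M$ is an interior symmetrizer, and it satisfies (K1).

**c)** Along a branch, for real $s$,

$$\Sigma\big(\underline p,-\lambda_j(s),\underline\eta,0,0\big)e_j(s)=-A_d^*M(s)e_j(s).$$

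The matrix $\Sigma$ on the left is $\Sigma(\underline q)+O(s^{\nu_j})$. Multiply by $s^{-a}$, with $a\le\nu_j$, and take residues. This gives $\Sigma(\underline q)h=-A_d^*\operatorname{Res}Mu$, which is (3.2). ∎

### 4.2. Proof of ii) ⇒ iii) in Theorem 2.4

Fix a root. Lemma 4.1 gives (K1), and we fix any $S$ satisfying (K1). By Lemma 3.1, $\underline{\mathbb E}^-\cap\mathbb F=\underline{\mathbb F}^-$. Hence any subspace of $\mathbb F$ meeting $\underline{\mathbb F}^-$ only at $0$ lies in a complement of $\underline{\mathbb E}^-$, and some Kreiss symmetrizer is positive on it.

For each Kreiss symmetrizer, write the matrix of Lemma 4.1 as $M=SR$. Here $R\in\mathcal C$ is $S$-self-adjoint and positive on $\mathbb E$. In steps a) and b), everything is evaluated at the root, on $\mathbb K$, with the scalar product $\langle\cdot,\cdot\rangle$. In particular $\operatorname{Re}RB^\sharp>0$.

**a) A uniform bound.** In an orthonormal eigenbasis of $R$, the matrix $\widetilde B=R^{1/2}B^\sharp R^{-1/2}$ has entries $(r_a/r_b)^{1/2}B^\sharp_{ab}$. Its real part is positive, with diagonal entries at most $\|B^\sharp\|$. Therefore

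$$|\widetilde B_{ab}+\overline{\widetilde B_{ba}}|\le2\|B^\sharp\|.$$

One of these two entries has modulus at most $\|B^\sharp\|$, so both have modulus at most $3\|B^\sharp\|$.

Let $\mathcal A$ be the algebra of values of $\mathcal C$ at the root. It is a unital $*$-algebra on $\mathbb K$, and its commutant $\mathcal A'$ contains the $P_j(0)$. Let $\mathcal B$ be the algebra generated by $\mathcal A'$ and $B^\sharp$. Elements of $\mathcal A'$ commute with $R$. So for each $T\in\mathcal B$ there is $C_T$, *independent of the Kreiss symmetrizer*, such that

$$\langle RTx,Tx\rangle\le C_T\langle Rx,x\rangle\qquad(x\in\mathbb K).\tag{4.3}$$

**b) The projector.** We claim that $\mathbb W=\mathcal B\,\mathbb K_{\rm in}$ is orthogonal to $\mathbb K_{\rm out}$. Otherwise there are an incoming $j$, an outgoing $i$, a vector $x\in\mathbb K_j$ and $T\in\mathcal B$ with $0\ne y=Tx\in\mathbb K_i$. Extend $x$ and $y$ to sections of their branches. For $n>0$ set

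$$h=\operatorname{Res}\big(s^{-(\nu_i+1)/2}y(s)+n\,s^{-(\nu_j+1)/2}x(s)\big)\notin\underline{\mathbb F}^-.$$

Some Kreiss symmetrizer is positive on $h$. By (3.3),

$$|\beta_i|\langle Ry,y\rangle>n^2\beta_j\langle Rx,x\rangle.$$

For large $n$ this contradicts (4.3), which proves the claim.

The space $\mathbb W$ is invariant under the $*$-algebra $\mathcal A'$. By the finite-dimensional double commutant theorem, the orthogonal projector onto $\mathbb W^\perp$ belongs to $\mathcal A$. Lift it to a self-adjoint element of $\mathcal C$, and let $P$ be the spectral projector of this lift for the eigenvalues near $1$. Then $P$ satisfies (K2).

**c) The turning branches.** Normalize the frames by $|b_j|\,e_j^*Se_j=\mathrm{Id}$. Then $Re_j=e_jR_j$ with $R_j(s)$ Hermitian.

The vectors $\operatorname{Res}s^{-\nu_j/2-1}e_j(s)x$, for $j$ turning, span a space which meets $\underline{\mathbb F}^-$ only at $0$. Choose a Kreiss symmetrizer positive on this space. By (3.3),

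$$-\beta_jR_j'(0)>0\quad\text{for every turning branch }j.$$

Let $r_a$ be the distinct eigenvalues of $R$ on $\mathbb K$, and let $Q_a\in\mathcal C$ be the spectral projectors for the eigenvalues near $r_a$. Put

$$G=-\sum_aQ_a(R-r_a)Q_a.$$

This is self-adjoint and vanishes at the root. In the frame $e_j$, its derivative is $-\sum_aQ_aR_j'(0)Q_a$, where the $Q_a$ are orthogonal projectors with sum $\mathrm{Id}$. Thus (K3) holds. ∎

## 5. Symmetrizers

### 5.1. From the interior to the boundary

For a symmetrizer analytic in $\xi_d$, formula (3.2) extends to nearby frequencies as a contour integral. For a $C^\infty$ symmetrizer, the nonreal eigenvalues of $-iH$ produce errors. We show that these can be absorbed in a square.

**Proposition 5.1.** *Let $X(w)$ and $a(w,s)$ be smooth $m\times m$ matrices near $(\underline w,0)$, with $X(\underline w)$ nilpotent and*

$$(s-X^*)a=a^*(s-X)\quad\text{for real }s.$$

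*Then near $\underline w$ there are smooth matrices $\Sigma=\Sigma^*$, $W$ and $\Theta>0$ such that*

$$\operatorname{Re}(i\Sigma X)=W^*\Theta W,\qquad \Sigma(\underline w)=\operatorname{Res}\,a(\underline w,s)(s-X(\underline w))^{-1}.$$

*Proof.* Restrict $w$ to a small closed ball on which the eigenvalues of $X$ have modulus less than $1/2$. Multiply $a$ by a real cutoff in $s$. Extend it to a compactly supported smooth function $a(w,z)$, $z\in\mathbb C$, such that $\bar\partial a$ vanishes to infinite order on $\mathbb R$. Put $a^\dagger(z)=a(\bar z)^*$. Then

$$(z-X^*)a(z)-a^\dagger(z)(z-X)=O(|\operatorname{Im}z|^\infty),\tag{5.1}$$

and the same holds for all $w$-derivatives.

**a) Dyadic strips.** Call a family of functions of $w$, indexed by $n\ge0$, *moderate* if each derivative is $O(2^{nl})$ for some $l$. Call it *negligible* if each derivative is $O(2^{-nl})$ for every $l$. Write $\equiv$ for equality modulo negligible families.

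Let $\mathcal R_n$ consist of $m+1$ equally spaced points in $(2^{-n-1},2^{-n})$. For every $w$, some $r\in\mathcal R_n$ is such that the lines $\operatorname{Im}z=\pm r$ lie at distance at least $c2^{-n}$ from the spectrum of $X(w)$.

The spectrum is Hölder continuous of exponent $1/m$. Mollifying a partition of the ball at scale $c'2^{-nm}$, we obtain moderate weights $\chi_r\ge0$ with $\sum_{r\in\mathcal R_n}\chi_r=1$, such that the distance remains at least $c2^{-n-1}$ near $\operatorname{supp}\chi_r$.

From now on $r\in\mathcal R_n$ and $r'\in\mathcal R_{n+1}$, and all estimates are made on the supports of the corresponding weights. Write

$$[f]_n=\sum_{r,r'}\chi_r\chi_{r'}f_{r,r'}.$$

Let $\Omega_r=\{|\operatorname{Im}z|<r\}$, and let $\Pi_r$ be the spectral projector of $X$ for $\Omega_r$. Put $\Lambda=\Pi_r-\Pi_{r'}=\Lambda^++\Lambda^-$, where $\Lambda^\pm$ corresponds to $\pm\operatorname{Im}z>0$. These projectors are moderate, as is $(z-X)^{-1}$ on $\partial\Omega_r$.

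**b) Approximate solutions.** Define

$$T_r=\frac1{2\pi i}\int_{\partial\Omega_r}a(z)(z-X)^{-1}dz.$$

Its adjoint is the corresponding integral of $(z-X^*)^{-1}a^\dagger(z)$. By Stokes' formula, the integrals of $a$ and of $a^\dagger$ over $\partial\Omega_r$ are negligible. Hence (5.1) gives

$$T_r^*\equiv T_r,\qquad T_rX\equiv X^*T_r.$$

The function $(z-X)^{-1}(1-\Pi_r)$ is holomorphic in $\Omega_r$, and $(z-X)^{-1}\Pi_{r'}$ is holomorphic outside $\Omega_{r'}$. Both are moderate there, by the maximum principle. Stokes' formula therefore gives

$$T_r\Pi_r\equiv T_r,\qquad T_r\Pi_{r'}\equiv T_{r'}.$$

Thus $T_r\Lambda\equiv T_r-T_{r'}$. Taking adjoints and multiplying on the right by $\Lambda$, we get $\Lambda^*T_r\Lambda\equiv T_r-T_{r'}$. With $M_r=\operatorname{Re}T_r$, it follows that

$$D:=\Lambda^*M_r\Lambda+\Pi_{r'}^*M_{r'}\Pi_{r'}-\Pi_r^*M_r\Pi_r\equiv0,\qquad E_r:=\operatorname{Re}(iM_rX)\equiv0.$$

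So the series $\Sigma'=[\Pi_r^*M_r\Pi_r]_0+\sum_n[D]_n$ converges in $C^\infty$. It telescopes:

$$\Sigma'=\lim_{l\to\infty}\Big([\Pi_r^*M_r\Pi_r]_l+\sum_{n<l}[\Lambda^*M_r\Lambda]_n\Big).$$

The projectors commute with $X$, so

$$\operatorname{Re}(i\Sigma'X)=\sum_n[\Lambda^*E_r\Lambda]_n.\tag{5.2}$$

At $\underline w$ we have $\Lambda=0$ and $\Pi_r=\mathrm{Id}$. By the Cauchy–Pompeiu formula, $T_r(\underline w)$ tends to the required residue as $n\to\infty$. This residue is therefore $\Sigma'(\underline w)$.

**c) Factorization of the error.** Choose $\delta_0=1$ and $\delta_{n+1}=2^{-(n+1)l(n)}$, where $l(n)\ge1$ is nondecreasing and tends to infinity. Let it do so slowly enough that $\|E_r\|_{C^{l(n)}}\le\delta_{n+1}^{l(n)}$ for large $n$. Then $\delta_n$ is decreasing and negligible, and every derivative of $E_r$ is smaller than every power of $\delta_{n+1}$. Put

$$U_\pm=\sum_n\delta_n[\Lambda^\pm]_n,\qquad U=U_++U_-.$$

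These matrices are smooth.

At a given $w$, $U$ is an average of the sums $\sum_n\delta_n(\Pi_{r_n}-\Pi_{r_{n+1}})$ over sequences $r_n\in\mathcal R_n$, chosen independently with weights $\chi_{r_n}$. So $U$ acts as a scalar on each generalized eigenspace of $X$. If the eigenvalue $z$ satisfies $2^{-n-2}<|\operatorname{Im}z|<1/2$, this scalar is at least $\delta_{n+1}$. This applies in particular on the range of $\Lambda$.

Hence $J=(U\Lambda+1-\Lambda)^{-1}\Lambda$ is well defined and $JU=\Lambda$. By Cramer's rule, each derivative of $J$ is bounded by a power of $1/\delta_{n+1}$. The series $E=\sum_n[J^*E_rJ]_n$ therefore converges in $C^\infty$. It vanishes at $\underline w$, and (5.2) becomes

$$\operatorname{Re}(i\Sigma'X)=U^*EU.$$

**d) Absorption.** For $x\ge0$, each derivative of $\Lambda^\pm e^{\pm ixX}$ is bounded by a power of $2^n$ times $\exp(-2^{-n-2}x)$. Thus $U_\pm e^{\pm ixX}$ and all its derivatives decay rapidly in $x$. The matrices

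$$Y_\pm=\int_0^\infty\big(U_\pm e^{\pm ixX}\big)^*\,U_\pm e^{\pm ixX}\,dx$$

are smooth, vanish at $\underline w$, and satisfy $2\operatorname{Re}(iY_\pm X)=\mp U_\pm^*U_\pm$. The proposition now holds with

$$\Sigma=\Sigma'+2(Y_--Y_+),\qquad W=\begin{pmatrix}U_+\\U_-\end{pmatrix},\qquad\Theta=\mathrm{Id}+\begin{pmatrix}E&E\\E&E\end{pmatrix}.\qquad∎$$

**Lemma 5.2.** *Let $X$ be nilpotent, and let $Q=Q^*$ be positive definite on $\ker X$. There is $F=F^*$ such that $Q+\operatorname{Re}(iFX)>0$.*

*Proof.* If not, the separation theorem gives a nonzero $Z\ge0$ with $\operatorname{tr}ZQ\le0$ and $\operatorname{tr}\big(Z\operatorname{Re}(iFX)\big)=0$ for all $F=F^*$. The latter condition means that $XZ=ZX^*$.

Then $X^{2l}Z=X^lZ(X^l)^*$, so $X^{2l}Z=0$ implies $X^lZ=0$. Since $X$ is nilpotent, $XZ=0$. The range of $Z$ thus lies in $\ker X$, which gives $\operatorname{tr}ZQ>0$, a contradiction. ∎

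### 5.2. Proof of iii) ⇒ i) in Theorem 2.4

Fix a root, and let $S,P,G$ be as in (K).

**a) A family of interior symmetrizers.** For $n\ge1$ put $G_n=s^n(2P-\Pi)$ if $n$ is even, and $G_n=-s^{n-1}G$ if $n$ is odd. Along the normal line, $G_n=O(s^n)$. Consider

$$M=S\Big(\Pi+(\kappa_0-1)P+\sum_{1\le n<\max\nu_j}\kappa_nG_n\Big),\qquad\kappa_0\ge1.$$

Near the root this is an interior symmetrizer. At the root $PB^\sharp=PB^\sharp P$, so for $0\neq v\in\mathbb K$,

$$\operatorname{Re}(MBv,v)=\operatorname{Re}\langle B^\sharp v,v\rangle+(\kappa_0-1)\operatorname{Re}\langle B^\sharp Pv,Pv\rangle>0.\tag{5.3}$$

**b) Choice of the constants.** Write $h=h^-+h^+$, where $h^-\in\underline{\mathbb F}^-$ and $h^+$ has only the coordinates $h_{j,a}$ with $a>\nu_j'$. Use the Euclidean norm in the coordinates (3.1). We claim that, for every $\kappa$, the constants $\kappa_n$ can be chosen so that

$$\Sigma_M(h,h)\ge\kappa|h^+|^2-C|h^-|^2,\tag{5.4}$$

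with $C$ independent of $\kappa$.

Give the coordinate $h_{j,a}$ the level $2a-\nu_j-1$. By (3.3), two coordinates on branch $j$ are coupled by $-c_{j,n}$, where $n$ is the mean of their levels. The coordinates of $h^-$ are those of negative level, together with those of level $0$ on incoming branches.

The matrix $c_{j,n}$ depends only on $\kappa_0,\dots,\kappa_n$, and is affine in $\kappa_n$. Suppose that $n\ge1$ is a level on branch $j$, so that $n$ and $\nu_j$ have opposite parity. Then the coefficient of $\kappa_n$ in $-c_{j,n}$ is, at $s=0$,

$$|\beta_j|\,e_j^*Se_j\quad(\nu_j\text{ odd}),\qquad \beta_j\,e_j^*SG'e_j\quad(\nu_j\text{ even}).$$

It is positive definite by (K2) and (K3).

On coordinates of level at most $0$, only the terms $-c_{j,0}$ survive. They are independent of $\kappa_0$ on incoming branches, and equal to $\kappa_0|\beta_j|e_j^*Se_j$ on outgoing branches. First fix $C$ large, and then $\kappa_0$ large. The form $\Sigma_M(h,h)-\kappa|h^+|^2+C|h^-|^2$ is then positive definite on these coordinates.

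Now adjoin the coordinates of levels $1,2,\dots$ in turn. At level $n$, the constant $\kappa_n$ enters only the new diagonal block, with a positive definite coefficient. Taking it large preserves positive definiteness. This proves (5.4).

**c) Extension to $\gamma=\rho=0$.** Let $V(q)$ be a smooth frame of the invariant space of $H$ which extends $\mathbb F$, so that $HV=VH^\flat$. For $\gamma=\rho=0$, write $w=(p,\tau,\eta)$ and $H^\flat=i(\underline\xi_d+X(w))$. Then

$$\big(\tau+A(p,\eta,\underline\xi_d+s)\big)V=A_dV(s-X).$$

Since $MA=A^*M$, the matrix $a=-V^*A_d^*MV$ satisfies the hypothesis of Proposition 5.1. We obtain $\Sigma^0(w)$ with $\operatorname{Re}\Sigma^0H^\flat=W^*\Theta W$ for $\gamma=\rho=0$. By (3.2), $\Sigma^0(\underline w)$ represents the form $\Sigma_M$ in the frame $V$.

**d) The terms in $\gamma$ and $\rho$.** We work at $\underline q$. Let $x\in\ker X$ and $v=Vx\in\mathbb K$. Differentiation of $HV=VH^\flat$ gives

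$$V(\partial H^\flat)x=(\partial H)v-iA_d^{-1}L(0)(\partial V)x.$$

By (3.2), $(\Sigma^0y,x)=-(A_dVy,Mv)$ for every $y$. Also $L(0)^*Mv=0$. Hence (A2) yields

$$(\Sigma^0\partial_\gamma H^\flat x,x)=(v,Mv),\qquad(\Sigma^0\partial_\rho H^\flat x,x)=(Bv,Mv).$$

Both have positive real part for $x\ne0$, the second by (5.3).

By Lemma 5.2 and Taylor's formula, there are constant Hermitian matrices $F_1,F_2$ such that $\Sigma^\flat=\Sigma^0+\gamma F_1+\rho F_2$ satisfies

$$\operatorname{Re}\Sigma^\flat H^\flat=W^*\Theta W+\gamma\Theta_1+\rho\Theta_2,$$

with $\Theta_1,\Theta_2$ smooth and positive definite near $\underline q$. With (5.4) and Lemma 3.1, this gives a K-family for the block $H^\flat$, after division by a constant.

**e) Conclusion.** A block of $H$ belonging to an eigenvalue $\mu$ with $\operatorname{Re}\mu\ne0$ has symmetrizers with $\operatorname{Re}\Sigma H>0$, such that $\Sigma\ge\kappa$ if $\operatorname{Re}\mu>0$ and $\Sigma\ge-1$ if $\operatorname{Re}\mu<0$ [G, Proposition 3.10]. The direct sum of the symmetrizers of all the blocks, multiplied by a constant, is a K-family. ∎

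## 6. Consequences and examples

### 6.1. Proof of Corollary 2.5

Let $\Pi_\alpha\in\mathcal C$ be the projectors of the splitting. Let $I$ be the set of indices reached by a chain, possibly of length zero, from a summand with an incoming branch. Then $P=\sum_{\alpha\notin I}\Pi_\alpha$ satisfies (K2).

Let $\epsilon_\alpha$ be the common sign of the $\beta_j$ on the turning branches of $\mathbb E_\alpha$, or $0$ if there are none. Then $G=s\sum\epsilon_\alpha\Pi_\alpha$ satisfies (K3).

Now consider the second assertion. Sufficiency follows from the first, with the eigenlines as summands and $S$ equal to $D$ in the eigenbasis.

Conversely, any two eigenvalues differ at points arbitrarily close to the root. By continuity, $S$ and every element of $\mathcal C$ are diagonal at the root. So (K1) provides $D$. The kernel of $P$ in (K2) is a $B^\sharp$-invariant sum of eigenlines, containing the incoming ones and no outgoing one. This excludes a chain. ∎

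### 6.2. Proof of Theorem 2.6

Here $\mathbb F=\mathbb K$ and $\underline{\mathbb F}^-=\mathbb K_{\rm in}$. Implication i) ⇒ ii) follows from the K-family for $H^\flat$ constructed in Section 5.2, by the argument at the start of Section 4.

**ii) ⇒ iii).** The limit is $\mathbb K_{\rm in}$, by Lemma 3.1. The space $\mathbb F^-(\underline p,\underline\zeta,\rho)$ is invariant under $(H^\flat-i\underline\xi_d)/\rho$. So $\mathbb K_{\rm in}$ is invariant under the limit of this matrix as $\rho\to0$. The spectral projector of $H(\underline q)$ onto $\mathbb K$ is $\operatorname{Res}L(s)^{-1}A_d$, so by (A2) this limit is

$$-\operatorname{Res}L(s)^{-1}B|_{\mathbb K}=-\sum_j\beta_j^{-1}P_j(0)B^\sharp.$$

Hence $B^\sharp\mathbb K_{\rm in}\subset\mathbb K_{\rm in}$.

Suppose that there are nonreal solutions $z_n\to\underline\xi_d$ for real $(p_n,\tau_n,\eta_n)\to(\underline p,\underline\tau,\underline\eta)$. The equation has real coefficients, so we may take $\operatorname{Im}z_n>0$. A unit null vector $v_n$ is then a limit of vectors of $\mathbb F^-(p_n,\tau_n,\eta_n,\gamma,0)$ as $\gamma\downarrow0$. By ii), a subsequence of $v_n$ converges to a unit vector $v\in\mathbb K_{\rm in}$.

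With matrices evaluated at $(p_n,\eta_n,\operatorname{Re}z_n)$, we have $(\tau_n+A)v_n=-i(\operatorname{Im}z_n)A_dv_n$. Since $S(\tau_n+A)$ is self-adjoint, $\operatorname{Re}(SA_dv_n,v_n)=0$.

On the other hand, differentiating $Le_j=\ell_je_j$ shows that $\Pi A_d=\beta_j$ on $\mathbb K_j$. So $(SA_dv,v)>0$, which is a contradiction.

**iii) ⇒ i).** Condition (K3) is void. Fix a small $s_0>0$, and take $w=(p,\eta)$ near $(\underline p,\underline\eta)$ and complex $s$ with $|s|<2s_0$. If $s$ is not real, then by iii) $A$ has no real eigenvalue on $\mathbb E$. Let $P(w,s)$ be the spectral projector for those eigenvalues $\lambda$ with $\operatorname{Im}\lambda\cdot\operatorname{Im}s<0$.

Fix $w$ and a real point $s_1$, and apply Lemma 2.2 there. No derivative $\lambda_i'(s_1)$ vanishes, for otherwise $\lambda_i$ would take real values at nonreal points. So near $s_1$,

$$P=\sum_{\lambda_i'(s_1)<0}P_i.$$

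Thus $P(w,\cdot)$ is holomorphic on the whole disc and is $S$-orthogonal for real $s$. At the root it is the projector onto $\mathbb K_{\rm out}$ along $\mathbb K_{\rm in}$.

It remains to prove smoothness in $w$. At the base value of $w$, the eigenvalues are $-\underline\tau+\beta_js+O(s^2)$. On the circle $|s|=s_0$ they form two disjoint groups, according to the sign of $\beta_j$, and this persists for nearby $w$. The spectral projector of the group $\beta_j<0$ is smooth in $w$ and holomorphic in $s$ near the circle. It equals $P$ near $s=is_0$, hence on the whole circle. By Cauchy's formula, $P$ is smooth in $(w,s)$ inside the circle. So (K2) holds. ∎

### 6.3. Continuity without K-families

We now construct Counterexample 1.4. Take $d=2$ and $N=4$, with no parameters. Let $E_{ij}$ denote the matrix units, and put

$$A_1=E_{23}+E_{32},\qquad A_2=E_{13}+E_{22}+E_{31}-E_{44},$$
$$B(\xi)=|\xi|^2\big(\mathrm{Id}+\tfrac12(E_{14}+E_{41})\big).$$

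Then $A_2^2=\mathrm{Id}$ and $N_+=2$. At $\underline\zeta=(0,1,0)$ we have $\underline X=-E_{12}-E_{23}$. The only root is $\underline\xi=(1,0)$, and $\mathbb K=\operatorname{span}(e_1,e_4)$.

The symbol is block diagonal, and the eigenvalue $0$ is simple in each block. So the root is geometrically regular. The identity

$$(A_1+sA_2)\,{}^t(1,-s,s^2,0)=s^3e_1$$

shows that $e_1$ lies on an incoming branch $s^3+O(s^4)$. The vector $e_4$ lies on the outgoing branch $-s$. Since $B^\sharp e_1=e_1+\frac12e_4$, (K2) fails and there is no K-family.

To study $\mathbb E^-$, normalize $\eta=1$ by homogeneity. Put $X=-iH$, $\sigma=-\tau+i(\gamma+\rho)$ and $r=|\sigma|^{1/3}$. By (A2), $X=\underline X+O(r^3)$ and $X_{31}=\sigma+O(r^6)$. With $D=\operatorname{diag}(1,r,r^2,r^{3/2})$, we get

$$r^{-1}D^{-1}XD=-E_{12}-E_{23}+e^{i\theta}E_{31}+O(r^{1/2}),\qquad\theta=\arg\sigma\in(0,\pi).$$

The leading matrix has the uniformly separated eigenvalues $0$ and $z_l=e^{i(\theta+2\pi l)/3}$, $l=0,1,2$. The eigenvector for $z_l$ is ${}^t(1,-z_l,z_l^2,0)$.

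By (A3), the perturbed eigenvalues are never real, and the parameter region is connected. Evaluation at $\theta=\pi/2$ shows that the two in the upper half-plane are always those near $z_0$ and $z_1$.

Hence $D^{-1}\mathbb E^-$ is a graph of bounded slope over the first two coordinates. Undoing the scaling, $\mathbb E^-$ is a graph of slope $O(r^{1/2})$. It therefore converges to $\operatorname{span}(e_1,e_2)$.

By Theorem 2.4, some boundary condition satisfies the uniform Evans condition near this frequency and admits no Kreiss symmetrizer positive on its kernel.

## 7. Viscous instabilities: proof of Theorem 1.5

**a) Frozen coefficients.** Let $k>0$. The hyperbolic part of (1.2) is diagonal, with normal speeds $\pm1$. The viscosity symbol is $|\xi|^2\mathrm{Id}+k\eta^2E_{21}$. The system is symmetric dissipative for the symmetrizer $\operatorname{diag}(1+k^2,1)$.

Take $\varepsilon=1$, $p$ constant and $\zeta\ne0$ with $\gamma\ge0$. Put

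$$Z=\gamma+i(\tau+p\eta)+\eta^2,\qquad\mu_\pm=\pm\tfrac12-\big(\tfrac14+Z\big)^{1/2}.$$

Then $\operatorname{Re}\mu_\pm<0$ and $\mu_+\mu_-=Z$. The decaying solutions are

$$u=u(0)e^{\mu_+x},\qquad v=\frac{k\eta^2}{2\mu_+}\,u+Ce^{\mu_-x}.$$

With $g_1=u(0)-v(0)$ and $g_2=v'(0)$, elimination of $C$ gives

$$\Big(1+\frac{k\eta^2}{2Z}\Big)u(0)=g_1+\frac{g_2}{\mu_-}.$$

The factor on the left has real part at least $1$. Let $\Lambda=(1+\tau^2+\gamma^2+\eta^4)^{1/4}$. Uniformly for $|p|\le1$, we have $|\mu_-|\approx\Lambda$ and $|\mu_+|\lesssim\Lambda$. Hence

$$\Lambda^{1/2}|(u,v)(0)|+\Lambda^{-1/2}|(u',v')(0)|\lesssim\Lambda^{1/2}|g_1|+\Lambda^{-1/2}|g_2|.$$

This is the uniform Evans condition of [G, Section 2.4], including its rescaled high-frequency form. So i) holds for every $k>0$.

**b) Choice of $k$.** Consider $\Phi(\omega)=\int_0^\infty e^{-\omega z-iz^2}dz$. Rotating the contour by $-\pi/4$ shows that $\Phi$ extends to an entire function. For real $T\to+\infty$,

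$$\Phi(-2iT)=e^{iT^2}\int_{-T}^\infty e^{-iz^2}dz\sim\sqrt\pi\,e^{i(T^2-\pi/4)}.$$

So on some segment of the imaginary axis, $\Phi$ does not vanish and its argument varies by more than $2\pi$. The same holds on a nearby parallel segment in $\operatorname{Re}\omega>0$. Thus $\Phi(\omega_0)$ is real and negative for some $\omega_0$ with $\operatorname{Re}\omega_0>0$.

Choose $a>0$ so large that $\lambda_0=\frac12\omega_0\sqrt a-1$ has positive real part. Set $k=-\sqrt a/\Phi(\omega_0)>0$. Then

$$D_0(\lambda)=1+k\int_0^\infty e^{-2(\lambda+1)z-iaz^2}dz$$

vanishes at $\lambda_0$. It is not identically zero, since it tends to $1$ as $\lambda\to+\infty$.

**c) The rescaled problem.** Let $p=\sin x$, and put

$$\delta=(a^2\varepsilon)^{1/3},\qquad\eta=a\delta^{-2},\qquad\theta=\varepsilon/\delta.$$

Then $\varepsilon\delta\eta^2=1$, and $\theta\to0$ as $\varepsilon\to0$. We look for solutions $e^{\lambda t/\delta+i\eta y}(u,v)(z)$ with $z=x/\delta$. The equations become

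$$-\theta u''+u'+Qu=0,\qquad-\theta v''-v'+Qv=-ku,\qquad Q=\lambda+1+ia\,\frac{\sin\delta z}{\delta}.$$

For $\operatorname{Re}\lambda>0$ we have $\operatorname{Re}Q\ge1$. By the Lax–Milgram theorem, there is a unique solution in $H^2(\mathbb R_+)$ with $u(0)=1$ and $v'(0)=0$. It is holomorphic in $\lambda$.

Multiply the second equation by $u$, without conjugation, and integrate by parts. This gives

$$\big(1-\theta u'(0)\big)v(0)=-k\int_0^\infty u^2dz.$$

Provided $1-\theta u'(0)\ne0$, the remaining boundary condition $v(0)=1$ is therefore equivalent to

$$D_\varepsilon(\lambda):=1-\theta u'(0)+k\int_0^\infty u^2dz=0.$$

**d) Passage to the limit.** Let $\lambda$ stay in a compact subset of $\operatorname{Re}\lambda>0$, and put $U=\exp(-\int_0^zQ)$. We have $|U|\le e^{-z}$, $|Q|\le C(1+z)$ and $|Q'|\le a$. So $U''$ is bounded in $L^2$, uniformly in $\varepsilon$.

The difference $f=u-U$ lies in $H_0^1$ and solves $-\theta f''+f'+Qf=\theta U''$. Hence

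$$\theta\|f'\|^2+\|f\|^2\le C\theta\|f\|,$$

so that $\|f\|=O(\theta)$ and $\|f'\|=O(\theta^{1/2})$. Testing the equation for $f$ against $e^{-z}$ gives $\theta f'(0)=O(\theta^{1/2})$. Therefore $\theta u'(0)\to0$.

By dominated convergence, $D_\varepsilon\to D_0$ locally uniformly. Hurwitz's theorem gives zeros $\lambda_\varepsilon\to\lambda_0$ of $D_\varepsilon$. The corresponding solutions of (1.2) have growth rate $\operatorname{Re}\lambda_\varepsilon/\delta\ge c\,\varepsilon^{-1/3}$. ∎

These solutions lie in the low-frequency regime, since $\varepsilon|(\sigma,\eta)|=O(\varepsilon^{1/3})$. By Fourier–Laplace transform in $(t,y)$, they exclude any maximal estimate in $e^{\gamma t}L^2$ valid for all $\gamma\ge\gamma_0$ and all small $\varepsilon$.
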